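\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calU}{\mathcal U}
\newcommand{\Bh}{\mathsf{Bh}}
\newcommand{\rmC}{\mathrm C}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmd}{\mathrm d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Well-posedness and a sharp criterion for the sublevel EVI
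in one-dimensional viscoelasticity\\ with Bhattacharya-like viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mielke and Sumners constructed a semiflow for one-dimensional quasistatic
viscoelasticity with an inverse viscosity $k(p)$ comparable to the strain $p$.
They derived an evolutionary variational inequality (EVI) on energy sublevels
from a hypothesis that was verified only for linear $k$. We determine when this
inequality holds. It always holds within an explicit radius that is independent
of the energy. It holds globally if $\limsup_{p\to\infty}k(p)/p\le\frac43\inf
k(p)/p$, in particular for concave $k$, or if the stored energy grows at most
linearly. For superlinear energies it is equivalent to a density bound for
geodesics, and it fails for some smooth convex $k$. We also prove existence and
uniqueness of solutions for every initial probability density, without any
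stress control.
\end{abstract}

\section{Introduction}

Let $\Omega={]0,1[}$ be the reference configuration of a viscoelastic bar with
fixed ends. Its strain lies in the set $\bfP$ of a.e.\ positive probability
densities on $\Omega$. The closure $\ol\bfP$ in $\rmL^1(\Omega)$ consists of
all probability densities. Without inertia, the balance of forces is
\begin{equation}\label{eq:main}
 \dot p=-k(p)\big(W'(p)-G-\sigma(t)\big),\qquad
 \sigma=\frac{\int_\Omega k(p)(W'(p){-}G)\dd x}{\int_\Omega k(p)\dd x}.
\end{equation}
Here $W$ is the stored energy density, $G$ the loading, and $1/k$ the
viscosity. Formally, \eqref{eq:main} is the gradient flow of
$\calE(p)=\int_\Omega(W(p)-Gp)\dd x$ for the Riemannian metric
$\int_\Omega\dot p^2/k(p)\dd x$. We write $\Sigma(E)=\{\calE\le E\}$.

For $k(p)=4p$ the induced distance is the Bhattacharya distance
$\Bh(p,q)=\arccos\int_\Omega\sqrt{pq}\dd x$. The viscosity is called
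\emph{Bhattacharya-like} if $\ul\kappa p\le k(p)\le\ol\kappa p$ with
$\ul\kappa>0$. In that case, let $\calD^k_N$ be the Riemannian distance on the
positive densities that are constant on the cells of the uniform grid with $N$
intervals. Following \cite{MS}, $\calD^k$ is the limit of $\calD^k_{n!}$ on
such densities, extended by continuity.

For constant $k$, Ball and \c Seng\"ul \cite{BS} treat \eqref{eq:main} as a
gradient flow in a Hilbert space. The case $k(p)=\kappa p$ is solved in
\cite{MOS} by minimizing movements. Bhattacharya-like viscosities were
introduced by Mielke and Sumners \cite{MS}. Under semiconvexity, a stress
control, and further conditions on $W$, they construct a semiflow $(S_t)$ of
weak solutions for data of finite energy. They prove the contraction/expansion
estimate
\begin{equation}\label{eq:contr}
 \calD^k(S_tp,S_tq)\le\ee^{-\Lambda t}\,\calD^k(p,q)\qquad\text{for all }t\ge0
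\end{equation}
for $p,q\in\Sigma(E)$ whose distance is below a threshold depending on $E$
\cite[Thm.\,4.5]{MS}. They also derive the evolutionary variational inequality
\begin{equation}\label{eq:EVI}
 \frac12\frac{\rmd^+}{\rmd t}\calD^k(S_tp,q)^2+\frac\Lambda2\calD^k(S_tp,q)^2
 \le\calE(q)-\calE(S_tp),
\end{equation}
where $\rmd^+/\rmd t$ is the upper right Dini derivative. For this they assume
that a global stretching rate $\Lambda^{\rm glo}(E)$ of the discretized flows
is finite, which they verify only for $k(p)=\kappa p$
\cite[Thm.\,5.7, Cor.\,5.8]{MS}. Laschos \cite{La} has since constructed
solutions of this type for power energies in the spherical
Hellinger--Kantorovich geometry, and has extended that flow to data of infinite
energy.

We say that the \emph{sublevel EVI holds} if for every $E$ there is
$\Lambda\in\R$ such that \eqref{eq:EVI} is true for all $p,q\in\Sigma(E)$ and
a.a.\ $t>0$. \emph{Sublevel contraction} is defined in the same way through
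\eqref{eq:contr}. Our main question is for which $k$ and $W$ these properties
hold.

The paper is organized as follows. Section \ref{se:flow} identifies $\calD^k$
with the intrinsic distance of a hypersurface in $\rmL^2(\Omega)$, which
confirms an expectation in \cite[Rem.\,3.5]{MS}. Theorem \ref{th:WP} then gives
a unique solution of \eqref{eq:main} for every $p_0\in\ol\bfP$. It requires of
$W$ only semiconvexity and blow-up at $p=0$.

In Section \ref{se:geod} we show that the geodesic problem has a Lagrange
multiplier $\mu$ with no duality gap. An associated eigenvalue
$\theta(\mu)\ge0$ measures the cost of storing mass on a very small part of
$\Omega$. If $\theta(\mu)>0$, geodesics exist and obey pointwise bounds.

Section \ref{se:EVI} contains the main results, for which we add the stress
control. Put
\begin{equation}\label{eq:beta}
 \kappa_\infty:=\limsup_{p\to\infty}\frac{k(p)}p,\qquad
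 \beta_*:=\pi\Big(1-\sqrt{1-\ul\kappa/\kappa_\infty}\Big).
\end{equation}
Theorem \ref{th:suff} proves \eqref{eq:contr} and \eqref{eq:EVI} on every
sublevel, up to any Bhattacharya distance $\beta<\beta_*$. It proves them
without restriction if $\kappa_\infty\le\frac43\ul\kappa$ or if $W$ grows at
most linearly. For superlinear $W$, Theorem \ref{th:char} shows that the
sublevel EVI, sublevel contraction, energy bounds along geodesics, density
bounds along geodesics, and a positive lower bound for $\theta$ are all
equivalent.

These properties can fail. For every ratio $\ol\kappa/\ul\kappa>4$, Appendix
\ref{se:ex} gives a smooth convex $k$ for which they fail for all admissible
superlinear $W$. Thus the additional hypothesis in \cite[Thm.\,5.7]{MS} cannot
simply be dropped. The best constant that can replace $\frac43$ lies in
$[\frac43,4]$, and we do not determine it. Unlike \cite{MS}, we do not track
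the size of the rates $\Lambda$.

\section{The semiflow for arbitrary initial strains}\label{se:flow}

\subsection{Assumptions and change of variables}

Throughout we assume $G\in\rmC^0(\ol\Omega)$, $k(0)=0$, and, for all $p>0$,
\begin{equation}\label{eq:ass}
\begin{aligned}
 &k\in\rmC^1({]0,\infty[}),&&\ul\kappa p\le k(p)\le\ol\kappa p,&&|k'(p)|\le C_k,\\
 &W\in\rmC^2({]0,\infty[}),&&W(0^+)=\infty,
 &&k(p)W''(p)+\tfrac12k'(p)W'(p)\ge\lambda_W ,
\end{aligned}
\end{equation}
where $\ul\kappa>0$ and $\lambda_W\in\R$. These conditions are among those of
\cite{MS}. Constants $c,C>0$ depend only on $k$, $W$, and $\|G\|_\infty$,
unless a subscript indicates otherwise.

We use the strain measure $b(p)=\int_0^pk(q)^{-1/2}\dd q$ from \cite{MS} as the
unknown. Let $\phi$ be the even extension of $b^{-1}$ to $\R$. On
${]0,\infty[}$ we have $\phi'=\sqrt{k(\phi)}$ and $\phi''=\frac12k'(\phi)$.
Hence $\phi\in\rmC^{1,1}(\R)$ and
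\[
 |\phi''|\le\frac{C_k}2,\qquad
 \frac{\ul\kappa}4\le\frac{\phi(a)}{a^2}\le\frac{\ol\kappa}4,\qquad
 \frac{\ul\kappa}2\le\frac{\phi'(a)}a\le\frac{\ol\kappa}2 .
\]
Let $H=\rmL^2(\Omega)$ with norm $\|\cdot\|$, and put
$\Phi(u)=\int_\Omega\phi(u)\dd x$. The derivative of $w\mapsto b(w^2)$, $w>0$,
lies in $[2/\sqrt{\ol\kappa},2/\sqrt{\ul\kappa}]$. So $p\mapsto u=b(p)$ is a
homeomorphism from $\ol\bfP$ onto the closed bounded set
$M=\{u\in H\mid u\ge0,\ \Phi(u)=1\}$. For $u,v\in M$ we have, using Taylor's
formula for the second estimate,
\begin{equation}\label{eq:normal}
 \|\phi'(u)\|^2\ge\ul\kappa,\qquad|\langle\phi'(u),v{-}u\rangle|\le C\|v{-}u\|^2 .
\end{equation}

Set $V=W\circ\phi$ on ${]0,\infty[}$ and $V=\infty$ elsewhere. Then
$V''\ge\lambda_W$. The energy becomes $F(u)=\int_\Omega f(u)\dd x$ with
$f(a)=V(a)-G\phi(a)$, where we suppress the dependence on $x$. Since
$f''\ge-C$, the functional $F+C\|\cdot\|^2$ is convex and lower semicontinuous
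on $H$, and $\inf_MF>-\infty$.

Let $H_N\subset H$ be the space of functions that are constant on the cells of
the uniform $N$-grid, and let $\bbP_N$ be the orthogonal projection onto it. A
\emph{step function} will always mean a strictly positive element of some
$M\cap H_N$, or the corresponding density. Step functions are dense in $M$.

For $\zeta\in H\setminus\{0\}$ there is a unique $\rho>0$ with
$\Phi(\rho\zeta)=1$. We write $\Pi\zeta=\rho\zeta$. The map $\Pi$ is $\rmC^1$,
because $\partial_\rho\Phi(\rho\zeta)\ge\frac12\ul\kappa\rho\|\zeta\|^2$. Along
a curve with $c\le\|\zeta(s)\|\le C$ we have
$\dot\rho=-\rho\langle\phi'(\rho\zeta),\dot\zeta\rangle/
\langle\phi'(\rho\zeta),\zeta\rangle$. With $m=\Phi(\zeta)-1$ it follows that
\begin{equation}\label{eq:rho}
 |\rho-1|\le C|m|,\qquad|\dot\rho|\le C\big(|\dot m|+|m|\,\|\dot\zeta\|\big).
\end{equation}

\subsection{Identification of the distance}

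Let $D$ be the length distance of $M\subset H$. Equivalently,
$D(u,v)^2=\inf\int_0^1\|\dot\gamma\|^2\dd s$ over all $\rmH^1$ curves in $M$
from $u$ to $v$. Minimizers have constant speed and are called
\emph{geodesics}. Passing from $\gamma$ to $|\gamma|$ shows that the constraint
$\gamma\ge0$ may be omitted.

For $u,v\in M$ and $\zeta(s)=(1{-}s)u+sv$, estimate \eqref{eq:normal} gives
$|m|+|\dot m|\le C\|u{-}v\|^2$. By \eqref{eq:rho}, the \emph{projected chord}
$\Pi\zeta$ has length at most $\|u{-}v\|+C\|u{-}v\|^2$. Therefore
\begin{equation}\label{eq:chord}
 \|u{-}v\|\le D(u,v)\le\|u{-}v\|+C\|u{-}v\|^2 .
\end{equation}
We fix an upper bound $L_*$ for the lengths of all projected chords.

\begin{proposition}[$\calD^k$ is the intrinsic distance]\label{pr:dist}
We have $\calD^k(p,q)=D(b(p),b(q))$. For $p,q\in\bfP$, its square is the
infimum of $\int_0^1\!\int_\Omega\dot p_s^2/k(p_s)\dd x\dd s$ over all $\rmC^1$
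curves $s\mapsto p_s$ in $\bfP$ from $p$ to $q$.
\end{proposition}
\begin{proof}
Let $u=b(p)$, $v=b(q)$, and $\eps>0$. Take a curve from $u$ to $v$ of length
less than $D(u,v)+\eps$, and inscribe a polygon with sides shorter than $\eps$.
Move its inner vertices to step functions, keeping both strict bounds. Then
replace the sides by projected chords. The new curve has length at most
$(1{+}C\eps)(D(u,v){+}\eps)$.

If $u,v$ are step functions, this curve is positive and lies in $H_{n!}$ for
large $n$. Since $\calD^k_N(p,q)\ge D(u,v)$, the first claim follows for step
functions, and then by continuity. For $p,q\in\bfP$, the image of the curve
under $\phi$ is piecewise $\rmC^1$ in $\bfP$. Slowing down at the corners makes
it $\rmC^1$ at an arbitrarily small cost. Conversely, for any $\rmC^1$ curve in
$\bfP$ of finite action, $b(p_s)$ has the derivative $\dot p_s/\sqrt{k(p_s)}$.
To see this, differentiate $b(p_s{+}\eps)$ and use dominated convergence.
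\end{proof}

\subsection{Existence and uniqueness}

A \emph{solution} on ${[0,T[}$ is a curve $p\in\rmC^0({[0,T[};\ol\bfP)$ such
that $p(t)\in\bfP$ for $t>0$,
$\sqrt{k(p)}\,W'(p)\in\rmL^2_{\rm loc}({]0,T[};H)$, and \eqref{eq:main} holds
in the sense of distributions. This class contains the weak solutions of
\cite{MS}. Differentiating $b(p{+}\eps)$ as above, we see that the equation is
equivalent to $u=b(p)\in\rmH^1_{\rm loc}({]0,T[};H)$ and
\begin{equation}\label{eq:u}
 \dot u=-f'(u)+\sigma\phi'(u),\qquad\sigma\in\rmL^2_{\rm loc}({]0,T[}).
\end{equation}
The formula for $\sigma$ is recovered from $\langle\phi'(u),\dot u\rangle=0$.
As $\dot u$ and $f'(u)$ are locally square integrable, the chain rule for
convex functionals \cite[Lem.\,3.3]{Br} shows that $F(u(\cdot))$ is locally
absolutely continuous on ${]0,T[}$, with
\begin{equation}\label{eq:EDB}
 \tfrac{\rmd}{\rmd t}F(u)=-\|\dot u\|^2 .
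\end{equation}
Semiconvexity and \eqref{eq:normal} give, for a.a.\ $t$ and all $v\in M$,
\begin{equation}\label{eq:flat}
 \langle\dot u,u{-}v\rangle\le F(v)-F(u)+C(1{+}|\sigma|)\|u{-}v\|^2 .
\end{equation}
Inequalities of this kind underlie the theory of \cite{DMT}. All these
statements, and the next lemma, hold uniformly for measurable loadings bounded
by $\|G\|_\infty$. Adding \eqref{eq:flat} for two solutions with such loadings
$G_1,G_2$ yields
\begin{equation}\label{eq:stab}
 \tfrac{\rmd}{\rmd t}\|u_1{-}u_2\|^2\le
 C(1{+}|\sigma_1|{+}|\sigma_2|)\|u_1{-}u_2\|^2+4\|G_1{-}G_2\|_\infty .
\end{equation}
To use this we need a bound for $\int|\sigma|\dd t$, also when the initial
energy is infinite.

\begin{lemma}[Integrability of the stress]\label{le:stress}
(a) For every $\bar u\in M$ there is $r>0$ such that each solution with
$\|u(t){-}\bar u\|\le r$ on $[t_0,t_1]\subset{[0,T[}$ satisfies, on this
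interval,
\[
 |\sigma|\le C_{\bar u}(1{+}\|\dot u\|)\ \text{ a.e.},\qquad
 \int_{t_0}^{t_1}|\sigma|\dd t\le C_{\bar u}(1+t_1{-}t_0).
\]
(b) If $F(u(t))\le E$ for all $t$, then $\int_0^t|\sigma|\dd\tau\le C_E(1{+}t)$.
\end{lemma}
\begin{proof}
For $R>1$ let $B=\{x\mid u(x)\notin[1/R,R]\}$. We have
\[
 \int_Bu^2\dd x\le R^{-2}+4\big(\|(\bar u-R/2)^+\|+\|u{-}\bar u\|\big)^2 .
\]
Thus we can fix $R$ and $r$ such that $\int_B\phi'(u)^2\dd x\le\ul\kappa/2$ on
the ball. Then $\int_{\Omega\setminus B}\phi'(u)^2\dd x\ge\ul\kappa/2$. Testing
\eqref{eq:u} with $\phi'(u)\mathbf 1_{\Omega\setminus B}$ gives the first
bound.

Let $\chi=\mathbf 1_{\{u>R\}}-\mathbf 1_{\{u<1/R\}}$. From $V''\ge\lambda_W$ we
get $\chi V'(u)\ge|V'(u)|-C_R(1{+}u)$. Moreover,
$\ul\kappa|\sigma|\le\int_\Omega\phi'(u)|V'(u)|\dd x+C$. The functional
$\Psi(u)=\int_\Omega\operatorname{dist}\big(\phi(u),[\phi(1/R),\phi(R)]\big)\dd x$
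is bounded on $M$, and
\[
 \frac{\rmd}{\rmd t}\Psi(u)=\int_\Omega\chi\phi'(u)\dot u\dd x
 \le-\int_\Omega\phi'(u)|V'(u)|\dd x+\frac{\ul\kappa}2|\sigma|+C_R
 \le-\frac{\ul\kappa}2|\sigma|+C_R .
\]
Integration proves (a). The case $t_0=0$ follows by monotone convergence.

In (b), the condition $V(0^+)=\infty$ and Chebyshev's inequality give $R=R(E)$
with $|B|\le1/2$. The same test function yields
$|\sigma|\le C_E(1{+}\|\dot u\|)$, and we conclude by \eqref{eq:EDB}.
\end{proof}

\begin{theorem}[Well-posedness on $\ol\bfP$]\label{th:WP}
Assume \eqref{eq:ass}. For every $p_0\in\ol\bfP$ there is exactly one solution
$p(t)=S_tp_0$ on ${[0,\infty[}$ with $p(0)=p_0$. Its energy is finite for $t>0$
and tends to $\calE(p_0)\le\infty$ as $t\searrow0$. It is a curve of maximal
slope:
\[
 -\tfrac{\rmd}{\rmd t}\calE(p(t))=|\dot p|_{\calD^k}^2(t)
 =|\partial\calE|_{\calD^k}^2(p(t))\qquad\text{for a.a.\ }t>0,
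\]
with the metric speed and the local slope of \cite{AGS}. With respect to
$\calD^k$, each $S_t$ is locally Lipschitz on $\ol\bfP$, and it is Lipschitz on
$\Sigma(E)$ with constant $\ee^{C_E(1+t)}$.
\end{theorem}
\begin{proof}
\emph{Step 1. Uniqueness.} By Lemma \ref{le:stress}(a), $\sigma$ is integrable
up to $t=0$ for every solution. So Gr\"onwall's lemma applies to
\eqref{eq:stab}.

\emph{Step 2. Local existence.} Fix $\bar u\in M$ and the radius $r$ of Lemma
\ref{le:stress}. Let $v$ be a step function. As long as $t\le1$ and a solution
stays in the $r$-ball around $\bar u$, estimate \eqref{eq:flat} and the
monotonicity of the energy give
\[
 \|u(t){-}v\|^2\le C_{\bar u}\big(\|u(0){-}v\|^2+C_vt\big),\qquad
 tF(u(t))\le C_{\bar u,v}.
\]
Choose $v$ close to $\bar u$, and then $r',T_0>0$ small. Every solution that
starts in the $r'$-ball then stays in the $r$-ball on $[0,T_0]$.

Let $\|u_0{-}\bar u\|<r'$. As in \cite{BS,MS}, take step functions
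$u_0^N\in H_N$ converging to $u_0$, and the loadings $\bbP_NG$. The equation
becomes an ODE in $M\cap H_N$. Its solution $u^N$ is global, since the energy
bound keeps it away from $0$. By \eqref{eq:stab} and Lemma \ref{le:stress}(a),
$u^N$ converges to some $u$ in $\rmC^0([0,T_0];H)$. For $t>0$, lower
semicontinuity gives $F(u(t))<\infty$, so $u(t)>0$ a.e. On $[t_0,T_0]$ with
$t_0>0$, we obtain $\rmL^2$ bounds for $\dot u^N$ from \eqref{eq:EDB}, for
$\sigma^N$ from the lemma, and for $V'(u^N)$ from the equation. As
$V'(u^N)\to V'(u)$ in measure, we can pass to weak limits in \eqref{eq:u}.

\emph{Step 3. Continuation and stability.} If the maximal existence time $T$
were finite, then $u(T^-)\in M$ would exist by \eqref{eq:EDB} and would have
finite energy. By Lemma \ref{le:stress}(a), $\sigma$ and hence $V'(u)$ are
square integrable up to $T$. The same holds initially for the solution starting
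from $u(T^-)$, by the energy continuity in Step 4. So Step 2 extends $u$, a
contradiction.

By \eqref{eq:stab}, the maps $S_t$ with $t\le T_0$ are Lipschitz on the
$r'$-ball. Covering a compact piece of a trajectory by finitely many such balls
and iterating gives local Lipschitz continuity for all $t$. The bound on
$\Sigma(E)$ follows from \eqref{eq:stab}, \eqref{eq:chord}, and Lemma
\ref{le:stress}(b), since Step 4 shows that $\Sigma(E)$ is invariant.

\emph{Step 4. Energy and slope.} Consider any local solution with
$F(u_0)<\infty$. If $F(u(t))>F(u_0)$ for all small $t>0$, then \eqref{eq:flat}
with $v=u_0$ forces $u(t)=u_0$ for these $t$, which is absurd. Monotonicity and
lower semicontinuity now give $F(u(t))\to F(u_0)$. If $F(u_0)=\infty$, lower
semicontinuity alone suffices. By \eqref{eq:chord} the metric speed is
$\|\dot u\|$. The slope is at most $\|\dot u\|$ by \eqref{eq:flat}, and at
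least $\|\dot u\|$ by \eqref{eq:EDB}.
\end{proof}

By uniqueness, $(S_t)$ extends the semiflow of \cite{MS}.

\section{Geodesics and their multipliers}\label{se:geod}

This section involves only $k$.

\subsection{Extremals}

An \emph{extremal} is a curve $\gamma:[0,1]\to M$ of constant speed $L\le L_*$
that solves
\begin{equation}\label{eq:geo}
 -\ddot\gamma=\mu(s)\,\phi'(\gamma)\qquad\text{for some }\mu\in\rmL^\infty(0,1).
\end{equation}
Let $n=\phi'(\gamma)$. Differentiating $\langle n,\dot\gamma\rangle=0$ gives
\begin{equation}\label{eq:mu}
 \mu=\frac{\langle\dot\gamma,\dot n\rangle}{\|n\|^2},\qquad
 |\mu|\le\frac{C_k}{2\ul\kappa}L^2 .
\end{equation}
So for a.a.\ $x$ the path $\gamma(\cdot,x)$ is covered by the following lemma,
with $Q=C_1L^2$ and $C_1=C_k\ol\kappa/(4\ul\kappa)$.

\begin{lemma}[Nonnegative solutions]\label{le:ODE}
Let $y\ge0$ solve $-\ddot y=qy$ on $[0,1]$, where $|q|\le Q$.
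\begin{itemize}
\item[(a)] If $0<\delta\le1$ and $\delta^2Q\le1$, then
$|\delta\dot y(0)-y(\delta)+y(0)|\le\delta^2Q\,(y(0){+}y(\delta))$. In
particular, $-2y(0)\le\delta\dot y(0)\le2y(\delta)$.
\item[(b)] $y\ge c_Q\min\{y(0),y(1)\}$, and $\max y\le C_{Q,s}\,y(s)$ for
$0<s<1$.
\end{itemize}
\end{lemma}
\begin{proof}
The maximum $m$ of $y$ on $[0,\delta]$ satisfies
$m\le y(0)+y(\delta)+\delta^2Qm/8$. The expression in (a) is at most
$\delta^2Qm/2$, which proves (a). Since $-\ddot y+Qy\ge0$, comparison with a
multiple of $\cosh(\sqrt Q(s{-}\frac12))$ gives the lower bound in (b).
Applying (a) forwards and backwards from $s$ gives
$|\dot y(s)|\le C_{Q,s}y(s)$. The last claim follows by Gr\"onwall's lemma.
\end{proof}

\begin{lemma}[Almost minimizing extremals]\label{le:extr}
Any two step functions $u,v$ are joined by extremals $\gamma^N$ with speeds
$L_N\to D(u,v)$.
\end{lemma}
\begin{proof}
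For large factorials $N$, let $\gamma=\gamma^N$ minimize the action among
curves from $u$ to $v$ in the compact set $\{\Phi=1\}\cap H_N$. We may take
$\gamma\ge0$. Its speed is constant, and $L_N\to D(u,v)$ by Proposition
\ref{pr:dist}.

Let $h:[0,1]\to H_N$ be Lipschitz, zero at both ends, and orthogonal to
$n=\phi'(\gamma)$. For $\zeta=\gamma+\eps h$ we have $m=O(\eps^2)$ and
$\dot m=O(\eps)$. By \eqref{eq:rho}, $(\Pi\zeta-\gamma)/\eps\rightharpoonup h$
in $\rmH^1$ as $\eps\to0$. Minimality gives
$\int_0^1\langle\dot\gamma,\dot h\rangle\dd s=0$. Taking
$h=g-\langle g,n\rangle n/\|n\|^2$ for an arbitrary test function $g$ yields
\eqref{eq:geo}, with $\mu$ as in \eqref{eq:mu}.
\end{proof}

\begin{lemma}[First variation]\label{le:var}
If $\gamma$ is an extremal from $u$ to $v$ with speed $L$, then
\[
 \tfrac12D(w,v)^2\le\tfrac12L^2-\langle\dot\gamma(0),w{-}u\rangle
 +C\|w{-}u\|^{4/3}\qquad\text{for all }w\in M.
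\]
\end{lemma}
\begin{proof}
We may assume $0<d:=\|w{-}u\|\le1$. Put $s=d^{2/3}\ge d$. Since
$\|\ddot\gamma\|\le C$, estimate \eqref{eq:chord} gives
$D(w,\gamma(s))^2\le\|w-u-s\dot\gamma(0)\|^2+Cs^3$. Insert this into
\[
 D(w,v)^2\le\big(D(w,\gamma(s))+(1{-}s)L\big)^2
 \le\tfrac1sD(w,\gamma(s))^2+(1{-}s)L^2 .\qedhere
\]
\end{proof}

\subsection{Absence of a duality gap}

For $\mu\in\rmL^\infty(0,1)$, $y\in\rmH^1(0,1)$, and $\eta\in\rmH^1(0,1;H)$ set
\begin{align*}
 J_\mu(y)&=\int_0^1\big(\tfrac12\dot y^2-\mu\phi(y)\big)\dd s,\\
 \calJ_\mu(\eta)&=\int_0^1\big(\tfrac12\|\dot\eta\|^2-\mu(\Phi(\eta){-}1)\big)\dd s
 =\int_\Omega J_\mu(\eta(\cdot,x))\dd x+\int_0^1\mu\dd s .
\end{align*}
Both functionals have Lipschitz derivatives on $\rmH^1$, uniformly for bounded
$\mu$. Let $j_\mu(a,a')$ be the infimum of $J_\mu(y)$ subject to $y(0)=a$ and
$y(1)=a'$.

\begin{definition}[Multiplier]
A \emph{multiplier} of a pair $(u,v)$ of step functions is a function $\mu$
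with $\|\mu\|_\infty\le\frac{C_k}{2\ul\kappa}D(u,v)^2$ such that
$\calJ_\mu(\eta)\ge\frac12D(u,v)^2$ for all $\eta\in\rmH^1(0,1;H)$ from $u$ to
$v$.
\end{definition}

All multipliers lie in the ball
$\calB=\{\|\mu\|_\infty\le C_kL_*^2/(2\ul\kappa)\}$. We equip $\calB$ with the
weak$^*$ topology, which is compact and is induced by the norm of
$\rmH^{-1}(0,1)$. Although $J_\mu$ need not be convex, multipliers exist
because Lebesgue measure has no atoms. This is a classical mechanism, see e.g.\
\cite{AP}.

\begin{proposition}[Duality]\label{pr:dual}
(a) Every pair $(u,v)$ of step functions has a multiplier.

(b) If pairs of step functions converge in $H$ to such a pair, then every limit
point of their multipliers is a multiplier of the limit pair.

(c) Let $\mu$ be a multiplier of $(u,v)$ and $\gamma$ a geodesic from $u$ to
$v$. Then $J_\mu(\gamma(\cdot,x))=j_\mu(u(x),v(x))$ for a.a.\ $x$, the curve
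$\gamma$ solves \eqref{eq:geo}, and $\mu$ is the only multiplier of $(u,v)$.
\end{proposition}
\begin{proof}
(a) Let $\gamma^N$ be as in Lemma \ref{le:extr}, with coefficients $\mu^N$ in
\eqref{eq:geo}. Along a subsequence $\mu^N\to\mu$ in $\calB$, and $\mu$ has the
required bound by \eqref{eq:mu}.

Fix $\eta$ and a small $\tau>0$. Take a grid on whose cells $u$ and $v$ are
constant, and split each cell $I$ into two intervals of lengths $(1{-}\tau)|I|$
and $\tau|I|$. Define $\zeta(s)$ by placing affinely compressed copies of
$\gamma^N(s)|_I$ and $\eta(s)|_I$ on these intervals. Then $\zeta$ joins $u$ to
$v$, and $\Phi(\zeta)-1=\tau(\Phi(\eta)-1)$. By \eqref{eq:rho},
$\Pi\zeta=\rho\zeta$ with $\|\rho{-}1\|_{\rmH^1}\le C_\eta\tau$ and
$\rho(0)=\rho(1)=1$. Since $\gamma^N$ is a critical point of $\calJ_{\mu^N}$
for fixed ends,
\begin{align*}
 \tfrac12D(u,v)^2\le\calJ_{\mu^N}(\rho\zeta)
 &=(1{-}\tau)\calJ_{\mu^N}(\rho\gamma^N)+\tau\calJ_{\mu^N}(\rho\eta)\\
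 &\le(1{-}\tau)\tfrac12L_N^2+\tau\calJ_{\mu^N}(\eta)+C_\eta\tau^2 .
\end{align*}
Let $N\to\infty$, rearrange, divide by $\tau$, and let $\tau\to0$.

(b) Correct the ends of a given $\eta$ by a function that is affine in $s$, and
pass to the limit.

(c) Minimizing on each cell gives
$\int_\Omega j_\mu(u,v)\dd x+\int_0^1\mu\dd s\ge\frac12D(u,v)^2$. So
$j_\mu(u,v)$ is finite, and every $\rmH^1$ curve $\gamma$ in $M$ from $u$ to
$v$ satisfies
\begin{equation}\label{eq:defect}
 \int_\Omega\big(J_\mu(\gamma(\cdot,x))-j_\mu(u(x),v(x))\big)\dd x
 \le\frac12\int_0^1\|\dot\gamma\|^2\dd s-\frac12D(u,v)^2 .
\end{equation}
The integrand on the left is nonnegative, so it vanishes for a geodesic. The
Euler--Lagrange equation of $J_\mu$ is \eqref{eq:geo}, and it determines $\mu$
by \eqref{eq:mu}.
\end{proof}

\subsection{The eigenvalue at infinity and density bounds}

Writing $|y|_2$ for the norm of $\rmL^2(0,1)$, we define, for $\mu\in\calB$,
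\[
 \theta(\mu):=\liminf_{y\in\rmH^1_0(0,1),\ |y|_2\to\infty}\
 \frac{2J_\mu(y)}{|y|_2^2}.
\]
If $k(p)/p\to\kappa_\infty$, this is the first Dirichlet eigenvalue of
$-\partial_s^2-\frac12\kappa_\infty\mu$. For $\mu,\mu'\in\calB$ and
$y\in\rmH_0^1$ we have
\begin{equation}\label{eq:J}
 2J_\mu(y)\ge|\dot y|_2^2-C|y|_2^2,\qquad
 |J_\mu(y)-J_{\mu'}(y)|\le C\|\mu{-}\mu'\|_{\rmH^{-1}}\|y\|_{\rmH^1}^2 .
\end{equation}
Testing with multiples of $\sin\pi s$ shows $\theta\le C$. Hence only functions
with $\|y\|_{\rmH^1}\le C|y|_2$ matter in the definition, and
\emph{$\theta$ is continuous on $\calB$}. Adding a fixed affine function to $y$
changes $J_\mu(y)$ by $O(1{+}\|y\|_{\rmH^1})$. Therefore $\theta(\mu)<0$ would
imply $j_\mu\equiv-\infty$, and so
\begin{equation}\label{eq:nonneg}
 \theta(\mu)\ge0\qquad\text{for every multiplier }\mu .
\end{equation}

\begin{proposition}[Existence of geodesics and density bounds]\label{pr:geod}
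Suppose that a pair $(u,v)$ of step functions has a multiplier with
$\theta(\mu)\ge\theta_0>0$. Then there is a geodesic $\gamma$ from $u$ to $v$,
and
\begin{equation}\label{eq:dens}
 c\min\{u,v\}\le\gamma(s)\le C_{\theta_0}(1+u+v)\qquad\text{for all }s\in[0,1].
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1. Coercivity.} On $\rmH_0^1$ we have
$2J_\mu(y)\ge\frac12\theta_0|y|_2^2-C_\mu$. With the first estimate in
\eqref{eq:J} this gives $J_\mu(y)\ge c_{\theta_0}\|y\|_{\rmH^1}^2-C_\mu$. The
set $\{\theta\ge\theta_0\}\subset\calB$ is compact. By the second estimate in
\eqref{eq:J} and a finite covering, $C_\mu$ can be chosen uniformly on it after
halving $c_{\theta_0}$. Subtracting the affine interpolant and using Young's
inequality, we get
\[
 \|y\|_{\rmH^1}^2\le C_{\theta_0}\big(1+y(0)^2+y(1)^2+J_\mu(y)^+\big)
 \qquad\text{for all }y\in\rmH^1(0,1).
\]
Affine competitors show $j_\mu(a,a')\le C(a^2{+}a'^2)$. Hence a path $y$ from
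$a$ to $a'$ satisfies
\begin{equation}\label{eq:coer}
 \|y\|_{\rmH^1}^2\le C_{\theta_0}\big(1+a^2+a'^2+J_\mu(y)-j_\mu(a,a')\big).
\end{equation}

\emph{Step 2. Existence.} Take $\gamma^N$ from Lemma \ref{le:extr}. By
\eqref{eq:defect} and \eqref{eq:coer}, the functions
$x\mapsto\|\gamma^N(\cdot,x)\|^2_{\rmH^1}$ are uniformly integrable. Fix a grid
on whose cells $u,v$ are constant. On each cell $I$, the laws of
$x\mapsto\gamma^N(\cdot,x)$ are then tight in $\rmC^0([0,1])$, and they
converge narrowly along a subsequence. Like every probability measure on a
Polish space, the limit is the law of a measurable map
$I\ni x\mapsto\gamma(\cdot,x)$.

The resulting curve $\gamma$ is nonnegative and joins $u$ to $v$. Uniform
integrability gives $\Phi(\gamma(s))=1$. Lower semicontinuity of the Dirichlet
integral gives $\int_0^1\|\dot\gamma\|^2\dd s\le D(u,v)^2$. So $\gamma$ is a
geodesic. By Proposition \ref{pr:dual}(c), the upper bound in \eqref{eq:dens}
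follows from \eqref{eq:coer}, and the lower bound from Lemma \ref{le:ODE}(b).
\end{proof}

\begin{proposition}[Explicit lower bound for $\theta$]\label{pr:gap}
Let $\mu$ be a multiplier of the step functions $b(p_0),b(p_1)$, and let
$\beta=\Bh(p_0,p_1)$. Then
\[
 \theta(\mu)\ge\pi^2-\frac{\kappa_\infty}{\ul\kappa}\,\beta\,(2\pi-\beta).
\]
The right-hand side is positive for $\beta<\beta_*$.
\end{proposition}
\begin{proof}
If $\beta=0$, then $\mu=0$ and $\theta=\pi^2$. By \eqref{eq:nonneg} we may thus
assume $0<\beta<\beta_*$. Define $\alpha\in{]0,\pi/2[}$ by
$\cos\alpha=1-\beta/\pi$, so that $\pi^2\sin^2\alpha=\beta(2\pi{-}\beta)$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:form}
 \int_0^1\mu z^2\dd s\le\frac2{\ul\kappa}\sin^2\!\alpha\int_0^1\dot z^2\dd s
 \qquad\text{for all }z\in\rmH_0^1(0,1).
\end{equation}
We may assume $z\ge0$ and $\max z=\tan\alpha$. Put $r=\sqrt{1+z^2}$ and
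$A=\int_0^1r^{-2}\dd s$. Let $e(\vartheta)\ge0$, $\vartheta\in[0,\beta]$, be
the unit-speed great circle in $H$ from $\sqrt{p_0}$ to $\sqrt{p_1}$. Set
\[
 w(s)=r(s)\,e(\vartheta(s)),\qquad
 \vartheta(s)=\frac\beta A\int_0^sr^{-2}\dd s',\qquad\eta=b(w^2).
\]
Then $\Phi(\eta)=1+z^2$ and $|\dot\eta|\le2|\dot w|/\sqrt{\ul\kappa}$. The
inequality $\calJ_\mu(\eta)\ge0$ gives
\[
 \int_0^1\mu z^2\dd s\le\frac2{\ul\kappa}\int_0^1\|\dot w\|^2\dd s
 =\frac2{\ul\kappa}\Big(\int_0^1\dot r^2\dd s+\frac{\beta^2}A\Big).
\]
Write $z=\tan\omega$, so that $\dot r=\dot z\sin\omega$ and $1/r=\cos\omega$.
The angle $\omega$ runs from $0$ to $\alpha$ and back. By the Cauchy--Schwarz
inequality,
\[
 A\int_0^1\dot z^2(\sin^2\!\alpha-\sin^2\!\omega)\dd s
 \ge\Big(2\int_0^\alpha\frac{\sqrt{\sin^2\!\alpha-\sin^2\!\omega}}{\cos\omega}
 \dd\omega\Big)^2=\pi^2(1{-}\cos\alpha)^2=\beta^2 .
\]
The integral is evaluated by substituting $\sin\omega=\sin\alpha\sin t$. The
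last two displays give \eqref{eq:form}.

\emph{Step 2.} Choose $\kappa>\kappa_\infty$ with
$\kappa\sin^2\alpha<\ul\kappa$, and $Y>0$ with $k(p)\le\kappa p$ for
$p\ge Y^2$. For $y\in\rmH_0^1$ put $z=(\sqrt{\phi(y)}-Y)^+$. Then
$\dot z^2\le\frac\kappa4\dot y^2$ and $|\phi(y)-z^2|\le CY|y|$. By
\eqref{eq:form},
\[
 2J_\mu(y)\ge\Big(1-\frac\kappa{\ul\kappa}\sin^2\!\alpha\Big)|\dot y|_2^2-CY|y|_2 .
\]
Use $|\dot y|_2\ge\pi|y|_2$, let $|y|_2\to\infty$, and then let
$\kappa\searrow\kappa_\infty$.
\end{proof}

\section{Characterization of the sublevel EVI}\label{se:EVI}

We now also assume the stress control
\begin{equation}\label{eq:SC}
 |k(p)W'(p)|\le C\big(|W(p)|+1+p\big),
\end{equation}
which follows from the one imposed in \cite{MS}. Choose $C_0$ so large that
$U(a)=V(a)+C_0(1{+}a^2)$ is convex and $U(a)\ge|V(a)|+1+a^2$. Then
\eqref{eq:SC} gives $|aU'(a)|\le CU(a)$. For $a,a',\lambda>0$ we obtain
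\begin{equation}\label{eq:U}
\begin{gathered}
 U(\lambda a)\le\max\{\lambda,1/\lambda\}^C\,U(a),\qquad
 |f(a)|+|af'(a)|\le CU(a),\\
 f'(a)\,a'\le C\big(U(a)+U(a')\big).
\end{gathered}
\end{equation}
The last estimate uses $f'(a)(a'{-}a)\le f(a')-f(a)+C(a'{-}a)^2$.

The functional $\calU(u)=\int_\Omega U(u)\dd x$ satisfies $|\calU-F|\le C$ on
$M$. By convexity and \eqref{eq:U}, the bounds \eqref{eq:dens} imply
\begin{equation}\label{eq:enbd}
 \calU(\gamma(s))\le C_{\theta_0}\big(\calU(u)+\calU(v)\big).
\end{equation}
For $u\in M$ of finite energy we use the step functions $u_j:=\Pi\bbP_ju$. They
converge to $u$. By Jensen's inequality and \eqref{eq:U}, they satisfy
$\calU(u_j)\le C\calU(u)$ for large $j$.

\subsection{Sufficient conditions}

\begin{proposition}[EVI at a fixed time]\label{pr:EVI}
Consider a solution and a time $t$ at which it is differentiable and
\eqref{eq:u} holds. Let $u=u(t)$ and $v\in M$ have energy at most $E$. Assume
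one of the following:
\begin{itemize}
\item[(a)] $\limsup_{p\to\infty}W(p)/p<\infty$;
\item[(b)] for large $j$, some geodesic from $u_j$ to $v_j$ has energy at most
$\wt E$ at all its points.
\end{itemize}
Then $\frac12\frac{\rmd^+}{\rmd t}D(u(t),v)^2\le F(v)-F(u)+C_{E,\wt E}D(u,v)^2$,
where we put $\wt E=E$ in case (a).
\end{proposition}
\begin{proof}
Put $L=D(u,v)$. Choose extremals $\gamma_j$ from $u_j$ to $v_j$ whose speeds
tend to $L$. In case (b), take the given geodesics. Along a subsequence
$\dot\gamma_j(0)\rightharpoonup\xi$ in $H$, where $\|\xi\|\le L$ and
$\langle\phi'(u),\xi\rangle=0$. The estimate of Lemma \ref{le:var} passes to
the limit. Applying it to $w=u(t{+}h)$ gives
\[
 \frac12\frac{\rmd^+}{\rmd t}D(u(t),v)^2\le-\langle\xi,\dot u\rangle
 =\int_\Omega f'(u)\,\xi\dd x .
\]

\emph{Case 1: $C_1L^2<1$.} Lemma \ref{le:ODE}(a) with $\delta=1$ gives, in the
weak limit, $\xi=v-u+\epsilon(x)(u{+}v)$ with $|\epsilon|\le C_1L^2$. Thus
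$\xi=(1{+}\epsilon)(v{-}u)+2\epsilon u$ with $1+\epsilon>0$. Semiconvexity and
\eqref{eq:U} yield
\[
 f'(u)\,\xi\le f(v)-f(u)+C(v{-}u)^2+CL^2\big(U(u)+U(v)\big).
\]
Integration proves the claim.

\emph{Case 2: $C_1L^2\ge1$.} Now it suffices to show
$\int_\Omega f'(u)\xi\dd x\le C_{E,\wt E}$. Fix $\delta\in{]0,1]}$ with
$\delta^2C_1L_*^2\le1$. Lemma \ref{le:ODE}(a) gives $\xi\ge-Cu$. So the set
$\{f'(u)<0\}$ contributes at most $C\calU(u)$.

In case (a) we have $V(a)\le Ca^2$ for $a\ge1$. Comparing $V(a)$ with $V(2a)$
for $a\ge1$, and $V'(a)$ with $V'(1)$ for $a\le1$, semiconvexity gives
$f'(a)\le C(1{+}a)$. Hence $\int_\Omega f'(u)^+\xi\dd x\le C$. In case (b) we
use $\delta\dot\gamma_j(0)\le2\gamma_j(\delta)$ and \eqref{eq:U} to get
\[
 \int_\Omega f'(u)^+\dot\gamma_j(0)\dd x
 \le C\big(\calU(u)+\calU(\gamma_j(\delta))\big)\le C_{E,\wt E}.
\]
Since $f'(u)^+\in H$, this bound passes to the limit.
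\end{proof}

We recall how \eqref{eq:EVI} leads to \eqref{eq:contr}. Suppose that, for all
$p,q\in\Sigma(E)$, inequality \eqref{eq:EVI} holds at a.a.\ times with
$\Bh(S_tp,q)<\beta'$. Its terms without derivative are continuous in $t$, so it
holds at all such $t>0$ for both one-sided upper derivatives. By
\cite[Lem.\,4.3.4]{AGS}, the derivative of the squared distance of two
absolutely continuous curves is a.e.\ at most the upper left derivative in the
first argument plus the upper right derivative in the second. Hence
\begin{equation}\label{eq:double}
 \tfrac{\rmd}{\rmd t}\calD^k(S_tp,S_tq)^2\le-2\Lambda\,\calD^k(S_tp,S_tq)^2
 \quad\text{for a.a.\ $t$ with }\Bh(S_tp,S_tq)<\beta' .
\end{equation}

\begin{theorem}[Local and global sublevel EVI]\label{th:suff}
Assume \eqref{eq:ass} and \eqref{eq:SC}, and let $\beta_*$ be as in
\eqref{eq:beta}.
\begin{itemize}
\item[(a)] For every $E$ and $\beta<\beta_*$ there is $\Lambda\in\R$ with the
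following property. For all $p,q\in\Sigma(E)$, inequality \eqref{eq:EVI} holds
for a.a.\ $t$ with $\Bh(S_tp,q)\le\beta$, and \eqref{eq:contr} holds if
$\Bh(p,q)\le\beta$.
\item[(b)] The sublevel EVI and sublevel contraction hold if
$\kappa_\infty\le\frac43\ul\kappa$. In particular, they hold if $k$ is concave
or $k(p)/p$ is nonincreasing.
\item[(c)] They hold for every $k$ if $\limsup_{p\to\infty}W(p)/p<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Fix $\beta<\beta'<\beta_*$. If two densities in $\Sigma(E)$ have
Bhattacharya distance less than $\beta'$, then so do their approximations for
large $j$. Propositions \ref{pr:gap} and \ref{pr:geod} and estimate
\eqref{eq:enbd} verify hypothesis (b) of Proposition \ref{pr:EVI}, with
$\wt E=\wt E(E,\beta')$. This proves \eqref{eq:EVI} at distances below
$\beta'$, and hence \eqref{eq:double}.

By \eqref{eq:EDB}, we have $\Bh(S_tp,p)\le C_E\sqrt t$ on $\Sigma(E)$. So
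$\Bh(p,q)\le\beta$ implies $\Bh(S_tp,S_tq)<\beta'$ up to a time
$t_0=t_0(E,\beta,\beta')>0$. This gives \eqref{eq:contr} for $t\le t_0$. For
$t\ge t_0$, the Lipschitz constant in Theorem \ref{th:WP} is at most
$\ee^{C_E(1+1/t_0)t}$. It remains to decrease $\Lambda$ accordingly.

(b) The assumption means $\beta_*\ge\pi/2$. Since $W(0^+)=\infty$, every
$p\in\Sigma(E)$ satisfies $p\ge c_E$ on a set of measure $3/4$. Hence
$\cos\Bh(p,q)\ge c_E/2$ on $\Sigma(E)$, and (a) covers the whole sublevel. For
concave $k$, the quotient $k(p)/p$ is nonincreasing. Whenever it is
nonincreasing, we may take $\ul\kappa=\kappa_\infty$.

(c) Use Proposition \ref{pr:EVI}(a) and \eqref{eq:double} with $\beta'=\pi$.
\end{proof}

\subsection{A necessary and sufficient condition}

In \cite{MS}, $W$ is the sum of a convex and a bounded function. Such a $W$
either falls under Theorem \ref{th:suff}(c) or is superlinear. The next theorem
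therefore covers all remaining cases of that paper.

\begin{theorem}[Characterization for superlinear energies]\label{th:char}
Assume \eqref{eq:ass}, \eqref{eq:SC}, and $W(p)/p\to\infty$ as $p\to\infty$.
The following are equivalent.
\begin{itemize}
\item[(i)] The sublevel EVI holds.
\item[(ii)] Sublevel contraction holds.
\item[(iii)] For every $E$ there is $\theta_E>0$ such that each pair of step
functions in $\Sigma(E)$ has a multiplier with $\theta(\mu)\ge\theta_E$.
\item[(iv)] For every $E$ there is $C_E$ such that any step functions
$p_0,p_1\in\Sigma(E)$ are joined by a $\calD^k$-geodesic $(p_s)$ with
$C_E^{-1}\min\{p_0,p_1\}\le p_s\le C_E(1+p_0+p_1)$.
\item[(v)] For every $E$ there is $\wt E$ such that any two step functions in
$\Sigma(E)$ are joined by a $\calD^k$-geodesic in $\Sigma(\wt E)$.
\end{itemize}
\end{theorem}
\begin{proof}
The implications
(iii)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(i)$\Rightarrow$(ii) follow,
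in this order, from Proposition \ref{pr:geod}, the argument for
\eqref{eq:enbd}, Proposition \ref{pr:EVI}, and \eqref{eq:double}. We assume
(ii) and prove (iii). Step 1 adapts the principle that estimates for a gradient
flow force convexity along geodesics, cf.\ \cite{DS}.

\emph{Step 1. Energy bound near the ends of a geodesic.} We claim that for each
$E$ there are $\delta\in{]0,\frac12[}$ and $E'$ with the following property. If
$\gamma$ is a geodesic between step functions $u,v$ of energy at most $E$, and
if $\gamma$ and $1/\gamma$ are bounded, then $F(\gamma(\delta))\le E'$.

We may assume $L=D(u,v)>0$. Put $E'=2E+1-\inf_MF$, and let $\Lambda$ be the
rate in \eqref{eq:contr} for $\Sigma(E')$. By \eqref{eq:geo}, the function
$e(s)=F(\gamma(s))$ is $\rmC^1$. Set $h(s)=e(s)+e(1{-}s)$. Consider
$s\in{]0,\frac12[}$ with $h(s)\le2E+1$, so that $e(s),e(1{-}s)\le E'$.

Let $w(t)$ and $\wt w(t)$ be the solutions starting at $\gamma(s)$ and
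$\gamma(1{-}s)$. They are differentiable at $t=0$, because near these data
\eqref{eq:u} is a Lipschitz ODE in $\rmL^\infty(\Omega)$. Lemma \ref{le:var},
applied to the two outer arcs of $\gamma$, gives
\[
 D(u,w(t))\le sL-\tfrac tL\,e'(s)+o(t),\qquad
 D(\wt w(t),v)\le sL+\tfrac tL\,e'(1{-}s)+o(t).
\]
By (ii), $D(w(t),\wt w(t))\le\ee^{-\Lambda t}(1{-}2s)L$. These three distances
add up to at least $L$. Hence $h'(s)\le|\Lambda|L_*^2$. As $h(0)\le2E$, we
conclude that $h\le2E+1$ on $[0,\delta]$ for $\delta=1/(4+|\Lambda|L_*^2)$.
This proves the claim.

\emph{Step 2. A positive $\theta$ cannot be small.} Let $(u,v)$ be step
functions of energy at most $E$, with a multiplier satisfying
$0<\theta(\mu)<\eps^2\le1$. We show that $\eps\ge c_E$. The idea is that a
geodesic would amplify a thin spike by a factor of order at least
$\eps^{-1/2}$.

Let $y\ge0$ minimize $J_\mu$ on $\{y\in\rmH_0^1\mid|y|_2=R/\eps\}$. By the
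definition of $\theta$, we have $2J_\mu(y)\le R^2$ along a sequence
$R\to\infty$, to which we restrict. Then $\|y\|_{\rmH^1}\le CR/\eps$ by
\eqref{eq:J}. Moreover, $-\ddot y=\mu\phi'(y)+\nu y$ for some $\nu\in\R$, and
testing with $y$ gives $|\nu|\le C$. Since $y(0)=0$, Gr\"onwall's lemma yields
$\dot y(0)\ge cR/\eps$. Let $\chi(s)=(1-s/s_0)^+$. For a small $s_0$ depending
only on $k$,
\[
 J_\mu'(y)\chi=-\dot y(0)+\nu\int_0^1y\chi\dd s\le-cR/\eps .
\]
As $J_\mu'$ is Lipschitz, it follows that
\begin{equation}\label{eq:gain}
 J_\mu(y+R\chi)\le-(c/\eps-C)R^2 .
\end{equation}

Let $A_R={]0,1/\lceil U(R)\rceil[}$, and consider the step function
\[
 u_R=\Pi\big(u\mathbf 1_{\Omega\setminus A_R}+R\mathbf 1_{A_R}\big).
\]
Superlinearity gives $R^2|A_R|\to0$. Thus $u_R\to u$ in $H$, and $u_R=\rho_RR$
on $A_R$ with $\rho_R\to1$. For large $R$, the function $v$ equals a fixed
constant $a'$ on $A_R$, and $\calU(u_R)\le C(\calU(u){+}1)\le C_E$.

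Let $\mu_R$ be a multiplier of $(u_R,v)$. By Propositions \ref{pr:geod} and
\ref{pr:dual}, $\mu$ is the only multiplier of $(u,v)$, and $\mu_R\to\mu$ in
$\calB$. So $\theta(\mu_R)>0$ for large $R$. Proposition \ref{pr:geod} provides
a geodesic $\gamma_R$ from $u_R$ to $v$ to which Step 1 applies:
\begin{equation}\label{eq:upper}
 \calU(\gamma_R(\delta))\le C_E,\qquad\text{with }\delta=\delta(E).
\end{equation}

Keep $\eps$ fixed and let $R\to\infty$. The path $\wt y=y+\rho_RR\chi+sa'$
differs from $y+R\chi$ by $o(R)$ in $\rmH^1$. The functions $\phi(\wt y)/R^2$
are bounded in $\rmH^1$, hence precompact in $\rmL^1$. So \eqref{eq:gain} gives
\[
 j_{\mu_R}(\rho_RR,a')\le J_{\mu_R}(\wt y)\le-(c/\eps-C)R^2+o(R^2).
\]
We may assume $\eps$ so small that $c/\eps\ge2C$. For a.a.\ $x\in A_R$, the
path $\gamma_R(\cdot,x)$ attains this infimum. Since
$J_{\mu_R}(z)\ge-C\max z^2$ for every path $z$, its maximum is at least
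$cR/\sqrt\eps$. Lemma \ref{le:ODE}(b) then gives $\gamma_R(\delta)\ge\lambda R$
on $A_R$, with $\lambda=c_E/\sqrt\eps$.

If $\lambda\le1$, we are done. Otherwise, convexity gives
$U(a)\ge\lambda(U(R)-U(1))$ for all $a\ge\lambda R$. Therefore
$\liminf_R\calU(\gamma_R(\delta))\ge\lambda$. By \eqref{eq:upper} we get
$\lambda\le C_E$, and so $\eps\ge c_E$.

\emph{Step 3. Continuity method.} Let $u,v$ be step functions of energy at most
$E$, and put $v^\tau=\Pi((1{-}\tau)u+\tau v)$. These are step functions. By
convexity and \eqref{eq:U}, their energy is at most $C_E$. Let $\mathcal T$ be
the set of $\tau\in[0,1]$ for which $(u,v^\tau)$ has a multiplier with
$\theta>0$. For $\tau\in\mathcal T$ this multiplier is unique, and Step 2 shows
that $\theta\ge\theta_E>0$.

We have $0\in\mathcal T$, with $\mu=0$. Now use the compactness of $\calB$,
Proposition \ref{pr:dual}(b), and the continuity of $\theta$. The uniform lower
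bound shows that $\mathcal T$ is closed, and uniqueness shows that it is open.
Hence $1\in\mathcal T$, which is (iii).
\end{proof}

\appendix
\section{A viscosity for which the sublevel EVI fails}\label{se:ex}

Let $K>4$, and let $k$ be smooth and convex with
\[
 k(p)=4p\ \text{ for }p\le2,\qquad k'(p)=4K\ \text{ for }p\ge3 .
\]
Then $\ul\kappa=4$ and $\ol\kappa=\kappa_\infty=C_k=4K$. Making large strains
cheap is the idea of \cite[App.\,A]{MS}, where it is used to show that refining
the grid can decrease the discrete distance. The loss of minimizers below is
also reminiscent of Grossman's ellipsoid in Hilbert space \cite{Gr}.

\begin{theorem}[Counterexample]\label{th:ex}
For this $k$ there are two step functions that are not joined by any geodesic
in $(\ol\bfP,\calD^k)$. Let $G$ be continuous, and let $W$ be superlinear and
satisfy \eqref{eq:ass} and \eqref{eq:SC}. Then, for all sufficiently large $E$,
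neither \eqref{eq:contr} nor \eqref{eq:EVI} holds on $\Sigma(E)$ with any
$\Lambda\in\R$.
\end{theorem}
\begin{proof}
Here $\phi(a)=a^2$ for $|a|\le\sqrt2$, $2\le\phi''\le2K$, and $\phi(a)/a^2\to K$
as $a\to\infty$. Choose $\alpha>0$ with $L:=\pi/2-2\alpha>\pi/\sqrt K$. Listing
the values on the two halves of $\Omega$, put
\[
 u=\sqrt2\,(\cos\alpha,\sin\alpha),\qquad v=\sqrt2\,(\sin\alpha,\cos\alpha).
\]
Let $\mu$ be a multiplier of $(u,v)$. Applying \eqref{eq:nonneg} to $y=Rz$ with
$R\to\infty$ gives
\begin{equation}\label{eq:ex}
 2K\int_0^1\mu z^2\dd s\le\int_0^1\dot z^2\dd s
 \qquad\text{for all }z\in\rmH_0^1(0,1).
\end{equation}

Suppose that $\gamma$ is a geodesic from $u$ to $v$. By Proposition
\ref{pr:dual}(c) it solves \eqref{eq:geo}, and $\mu>0$ a.e.\ by \eqref{eq:mu}.
For a.a.\ $x,x'$ in the same half of $\Omega$, the difference
$z=\gamma(\cdot,x)-\gamma(\cdot,x')\in\rmH_0^1$ solves $-\ddot z=\mu qz$. Here
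$2\le q\le2K$, and $q=2$ near $s=0$ because $u<\sqrt2$. Testing with $z$ and
using \eqref{eq:ex} gives $\int_0^1\mu(2K{-}q)z^2\dd s\le0$. So $z$ vanishes
near $s=0$, and hence everywhere.

Thus $\gamma(s)=(y_1(s),y_2(s))$ with $\phi(y_1)+\phi(y_2)=2$. This forces
$y_i\le\sqrt2$, so that $y_1^2+y_2^2=2$. As $\gamma$ is $\rmC^1$ with constant
speed, $\gamma(s)=\sqrt2\,(\cos(\alpha{+}Ls),\sin(\alpha{+}Ls))$. Now
\eqref{eq:geo} gives $\mu=L^2/2$. With $z=\sin\pi s$, estimate \eqref{eq:ex}
becomes $KL^2\le\pi^2$, a contradiction.

Hence property (v) of Theorem \ref{th:char} fails, and so do (i) and (ii).
Failure on one sublevel implies failure on all larger ones.
\end{proof}

An admissible choice is $W(p)=p^2+1/p$. Indeed, $kW''+\frac12k'W'$ equals
$12p+6p^{-2}$ for $p\le2$ and is positive for $p\ge2$. This convex energy
satisfies all the conditions on $W$ in \cite{MS}, so those conditions do not
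imply the sublevel EVI.

\begin{thebibliography}{MOS14}\small
\bibitem[AGS05]{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability
Measures}. Birkh\"auser, 2005.
\bibitem[AP65]{AP} R.\,J.~Aumann and M.~Perles. A variational problem arising
in economics. \emph{J. Math. Anal. Appl.} 11 (1965), 488--503.
\bibitem[B\c S15]{BS} J.\,M.~Ball and Y.~\c Seng\"ul. Quasistatic nonlinear
viscoelasticity and gradient flows. \emph{J. Dynam. Differential Equations} 27
(2015), 405--442.
\bibitem[Br73]{Br} H.~Brezis. \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem[DS08]{DS} S.~Daneri and G.~Savar\'e. Eulerian calculus for the
displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.}
40 (2008), 1104--1122.
\bibitem[DMT85]{DMT} M.~Degiovanni, A.~Marino, and M.~Tosques. Evolution
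equations with lack of convexity. \emph{Nonlinear Anal.} 9 (1985), 1401--1443.
\bibitem[Gr65]{Gr} N.~Grossman. Hilbert manifolds without epiconjugate points.
\emph{Proc. Amer. Math. Soc.} 16 (1965), 1365--1371.
\bibitem[La26]{La} V.~Laschos. Convex energies and EVI flows in
Hellinger--Kantorovich geometry. arXiv:2611.40057, 2026.
\bibitem[MO\c S14]{MOS} A.~Mielke, C.~Ortner, and Y.~\c Seng\"ul. An approach
to nonlinear viscoelasticity via metric gradient flows. \emph{SIAM J. Math.
Anal.} 46 (2014), 1317--1347.
\bibitem[MS26]{MS} A.~Mielke and B.~Sumners. Gradient-flow characterizations of
one-dimensional quasistatic viscoelasticity with Bhattacharya-like viscosity.
arXiv:2605.10463, 2026.
\end{thebibliography}

\end{document}
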